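\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}

\newcommand{\zo}{\{0,1\}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ex}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{openq}{Open Question}

\begin{document}

\title{An operational characterization of non-extractable mutual information:\\ oblivious transfer capacity within a factor of two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, within a factor of two, the oblivious transfer capacity of every finite memoryless source and channel, for honest-but-curious parties. If the sender observes $X$ and the receiver observes $Y$, the capacity lies between $I(X:Y\mid Y')$ and $2I(X:Y\mid Y')$, where $Y'$ is a copy of $Y$ that is independent of $Y$ given $X$. The new ingredient is an interactive protocol that achieves the lower bound. For the binary symmetric channel it gives the exact leading term of the capacity both at low noise and at high noise. For $1$-out-of-$m$ transfer the factor of two holds for every $m$, and for each source the relative gap is exponentially small in $m$. The protocol needs only one sample of the data. In particular, it turns mutual information that is non-extractable in the sense of Kolmogorov complexity into oblivious transfer.
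\end{abstract}

\section{Introduction}

Two parties who hold correlated data can agree, by public discussion, on a secret key as long as the mutual information of their data, and on no longer key. This was proved for memoryless sources by Maurer~\cite{Mau93} and by Ahlswede and Csisz\'ar~\cite{AC93}, and for individual strings by Romashchenko and Zimand~\cite{RZ19}. These theorems do not see a distinction discovered by G\'acs and K\"orner~\cite{GK73}. Sometimes the mutual information is a block of bits that each party can read off, and sometimes almost none of it can be extracted in this way. The key has the same length in both cases. What, then, is the non-extractable part good for, and how should it be measured? We show that it measures how much \emph{oblivious transfer} the data can support.

In an oblivious transfer, Alice has two strings $M_1,M_2$ and Bob has an index $b\in\{1,2\}$. Bob must learn $M_b$ and nothing about the other string, while Alice must learn nothing about $b$. This task is complete for secure two-party computation~\cite{Kil88}. It is impossible if all that the parties have in common is a shared string, however long.

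The standard example of non-extractable information behaves differently. Give Alice a random affine function $x$ over the field with $2^n$ elements, and give Bob a random point $(u,x(u))$ on its graph. Bob sends a pair $(u_1,u_2)$, in which $u_b=u$ and the other entry is a random field element different from $u$. Alice answers with $M_1+x(u_1)$ and $M_2+x(u_2)$. The pair she received is independent of $b$, and one value of an affine function says nothing about another. So the parties have transferred one of two $n$-bit strings, and $n$ is exactly their mutual information.

We show that a version of this protocol works for every correlation, with no algebraic structure, and that it is always within a factor of two of the best possible.

\subsection{Our contributions}

\textbf{Characterization of oblivious transfer capacity.}
Let Alice observe $X$ and Bob observe $Y$. Let $Y'$ be a second sample from the conditional distribution of $Y$ given $X$, and put
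\[
\iota \;=\; I(X:Y\mid Y') \;=\; I(X:Y)-I(Y:Y').
\]
This is the part of the mutual information that is not repeated in a second, independent observation of $X$. The \emph{oblivious transfer capacity} $\OT$ is the largest length of the strings $M_1,M_2$, per sample or per use of the channel, that can be handled securely. As is customary for this quantity~\cite{AC07}, the parties follow the protocol but try to learn as much as they can from it, and noiseless discussion is free.

\begin{theorem}[Main result, informal statement]\label{t:main}
For every finite memoryless source,
\[
\iota\;\le\;\OT\;\le\;2\iota .
\]
The same holds for every finite memoryless channel, with $\iota$ maximized over the input distribution.
\end{theorem}

Neither constant can be improved for this formula (Section~\ref{s:final}). We do not determine the capacity exactly.

The link with extractability is as follows. Suppose Alice tries to isolate the common part of the data by computing, possibly with random bits, a variable $Q$ from $X$. She misses $I(X:Y\mid Q)$ bits of the mutual information, and she includes $I(X:Q\mid Y)$ bits that Bob does not have. Let $\tau$ be the infimum of the sum of these two defects. Rao and Prabhakaran~\cite{RP14} proved that $\OT\le\tau$. Our protocol gives $\OT\ge\tau/2$.

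\medskip
\textbf{Cases where the bounds meet.}
For the binary symmetric channel with crossover probability $p$ we obtain
\[
\OT\;\ge\;h\big(2p(1-p)\big)-h(p),
\]
where $h$ is the binary entropy. It follows that $\OT\sim h(p)$ as $p\to0$ and $\OT\sim1-h(p)$ as $p\to1/2$. For $1$-out-of-$m$ transfer we prove Theorem~\ref{t:main} with the same factor for every $m$. For each source, the two bounds on this capacity differ by an amount exponentially small in $m$.

\medskip
\textbf{A single sample.}
The protocol does not need independent repetitions. One random edge of a spectrally optimal expander gives an oblivious transfer of optimal length, up to a polylogarithmic term. More generally, consider a computable distribution on pairs of strings with a given complexity profile. If their mutual information is $D$ bits away from being extractable, in the sense of Kolmogorov complexity, then one pair gives a transfer of about $D/2$ bits.

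\subsection{Related previous work}

\textbf{Oblivious transfer from noise.}
Cr\'epeau and Kilian~\cite{CK88} showed that a binary symmetric channel allows oblivious transfer. It was later established that a source allows it exactly when its mutual information is not fully extractable, and that the rate is then positive~\cite{Kil00,CMW04,NW08}. Ahlswede and Csisz\'ar~\cite{AC07} proved the upper bound $\min\{I(X:Y),H(X\mid Y)\}$ and found the capacity of the erasure channel and of some of its generalizations; see also~\cite{IMN06}. The sharper bound $\tau$ of~\cite{RP14} builds on the monotones of~\cite{WW08,PP14}.

The known protocols for other channels first emulate erasures. For the binary symmetric channel with $p=0.1$, the emulation in~\cite{AC07} has rate $0.081$, while our rate is $0.211$. Suda, Watanabe and Yamamoto~\cite{SWY24}, and Suda and Watanabe~\cite{SW25}, improved the emulation by interaction and polarization. The latter paper shows that $\OT/p$ is unbounded as $p\to0$. To our knowledge, no earlier protocol was known to come within a universal constant factor of the capacity for all sources.

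\medskip
\textbf{Common information.}
The gap between mutual and extractable information has been studied extensively for individual strings; see~\cite[Chapter~11]{SUV17} and the survey~\cite{RSZ21}. In key agreement this gap appears as an obstacle, since it forces long conversations~\cite{RZ19,GR20}. In the present paper it is the resource that is consumed.

\medskip
\textbf{Our techniques.}
Bob presents two fingerprints, a true one and a decoy. This pattern goes back to~\cite{EGL85,CK88}, and interactive hashing~\cite{CCM98} is a related way of concealing one string among two. As in key agreement, the fingerprints and the keys are random linear hashes. Conditionally independent copies are familiar from the proof of the Zhang--Yeung inequality~\cite{ZY98}.

The new step is that Bob forges, with a little help from Alice, a fingerprint of a copy $Y'$ that he does not possess. Alice helps with both fingerprints in the same way, so she does not learn which one is forged. Her help is short, so Bob learns almost nothing from it. The upper bound is the one from~\cite{RP14}, which we prove for all $m$. It comes within a factor of two of the protocol when it is evaluated at $Q=Y'$.

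\medskip
\textbf{Roadmap.}
Section~\ref{s:prelim} contains the definitions, and Section~\ref{s:warm} explains the protocol in an easy case. The lower and upper bounds are proved in Section~\ref{s:main}. We apply them to memoryless sources and channels in Section~\ref{s:iid}, and to a single sample in Section~\ref{s:oneshot}. Two lemmas are proved in Section~\ref{s:tech}. Section~\ref{s:final} discusses the limits of the results.

\section{Preliminaries}\label{s:prelim}

\subsection{Copies and information quantities}

All random variables take finitely many values, and logarithms are binary. The \emph{distance} between two distributions is the statistical (total variation) distance. We write $[m]=\{1,\dots,m\}$.

For a pair $(X,Y)$ let $W(y\mid x)=\Pr[Y=y\mid X=x]$. The \emph{copies} $Y_1,Y_2,\dots$ are independent given $X$, each with distribution $W(\cdot\mid X)$. We identify $Y$ with $Y_1$ and $Y'$ with $Y_2$, and write $Y_J=(Y_j)_{j\in J}$. For $j,m\ge2$ put
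\begin{align*}
\delta_j&=I(X:Y_j\mid Y_1,\dots,Y_{j-1})=H(Y_j\mid Y_1,\dots,Y_{j-1})-H(Y\mid X),\\
\iota_m&=\frac{I(X:Y_2,\dots,Y_m\mid Y_1)}{m-1}=\frac{\delta_2+\dots+\delta_m}{m-1}.
\end{align*}
The copies are exchangeable. Hence $\iota_2=\iota$, and the sequence $\delta_j$ is nonincreasing. Consequently,
\begin{equation}\label{e:mono}
\delta_m\le\iota_m,\qquad I(X:Y_J\mid Y_1)\ge|J|\,\iota_m\quad\text{for all }J\subseteq\{2,\dots,m\}.
\end{equation}
We also use the information density
\[
i(x:v\mid y)=\log\frac{\Pr[X=x\mid Y_1=y,\ Y_J=v]}{\Pr[X=x\mid Y_1=y]},
\]
which is set to $-\infty$ if $(x,y,v)$ has probability zero. Its mean is $I(X:Y_J\mid Y_1)$.

The next two lemmas are standard; for completeness they are proved in Section~\ref{s:tech}. The first is a distributed leftover hash lemma (compare~\cite{Wul07}). Matrices and vectors in it, and in the protocol, are over the field with two elements.

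\begin{lemma}\label{l:hash}
Let $V_1,\dots,V_c\in\zo^n$ and $Z$ be random variables, and let $E$ be an event. Let $G=(G_1,\dots,G_c)$ consist of independent uniformly random $k\times n$ matrices, independent of $(V_1,\dots,V_c,Z,E)$. Put
\[
g_J=\sum_z\max_v\Pr[E,\ V_J=v,\ Z=z].
\]
Then the distance between $(Z,G,G_1V_1,\dots,G_cV_c)$ and $(Z,G,U)$, where $U$ is uniform and independent, is at most
\[
\Pr[\text{not }E]+\frac12\Big(\sum_{\emptyset\ne J\subseteq[c]}2^{k|J|}g_J\Big)^{1/2}.
\]
\end{lemma}

\begin{lemma}\label{l:cont}
If $A,A'\in\zo^k$ and the pairs $(A,D)$ and $(A',D')$ are at distance $\eps$, then
$|H(A\mid D)-H(A'\mid D')|\le\eps k+h(\eps)$.
\end{lemma}

\subsection{Protocols for oblivious transfer}

Alice has a uniformly random tuple $M=(M_1,\dots,M_m)$ of $k$-bit strings, and Bob has a uniformly random index $B\in[m]$. Both have private randomness. They exchange any finite number of noiseless messages, and they have one of the following resources.
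\begin{itemize}
\item In the \emph{source model} there are $N$ independent samples $(X_i,Y_i)$ of a known distribution. Alice receives the $X_i$ and Bob receives the $Y_i$.
\item In the \emph{channel model}, $N$ steps of the protocol are uses of a channel $W$. Alice chooses the input $X_i$ from what she knows at that time, and Bob receives the output $Y_i$.
\end{itemize}
The inputs, the private randomness and the randomness of the resource are mutually independent. The \emph{view} of a party consists of its input, its private randomness, its part of the resource, and all the messages.

\begin{definition}\label{d:ot}
A protocol is an \emph{$\eps$-secure $1$-out-of-$m$ transfer of length $k$} if, for all $b,b'\in[m]$:
\begin{enumerate}
\item[(a)] given $B=b$, Bob outputs $M_b$ with probability at least $1-\eps$;
\item[(b)] the distributions of Alice's view given $B=b$ and given $B=b'$ are at distance at most $\eps$;
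\item[(c)] given $B=b$, the pair consisting of Bob's view and $(M_j)_{j\ne b}$ is at distance at most $\eps$ from the pair consisting of Bob's view and an independent uniform tuple.
\end{enumerate}
\end{definition}

The capacity $\OT_m$ is the supremum of $\liminf k/N$ over sequences of protocols with $N\to\infty$ and $\eps\to0$. We write $\OT=\OT_2$. In~\cite{AC07} the two privacy conditions say instead that the corresponding mutual informations tend to zero. That requirement implies ours by Pinsker's inequality. Our protocols have $\eps=o(1/N)$, so they satisfy it by Lemma~\ref{l:cont}. The results therefore hold for both definitions.

\section{Warm-up: sources with a perfect fingerprint}\label{s:warm}

This section only motivates the construction. Let $m=2$, and suppose there is a function $f$ such that
\begin{enumerate}
\item[(i)] $f(Y)$ is independent of $X$, and
\item[(ii)] $X$ and $f(Y)$ together determine $Y$.
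\end{enumerate}
In the example from the Introduction, $f$ is the first coordinate of the point.

Bob fills two \emph{slots}. In slot $b$ he puts $f(Y)$, and in the other slot he puts an independent sample from the distribution of $f(Y)$. Alice decodes both slots. By (i) and (ii), she obtains two conditionally independent copies, $Y$ and $Y'$, and she has no information about their order. Bob knows $Y$ and $f(Y')$, and these are independent. Also $H(f(Y'))=H(Y\mid X)$. His uncertainty about the second copy is therefore
\[
H(Y'\mid Y,f(Y'))=H(Y'\mid Y)-H(Y\mid X)=\iota .
\]
Over many samples, Alice can hash the contents of each slot to a key of about $\iota$ bits per sample, and encrypt $M_1$ and $M_2$ with the two keys.

A general source has no such $f$, and a random hash does not replace it. A hash somewhat shorter than $H(Y\mid X)$ nearly satisfies (i), but Alice cannot decode it. A somewhat longer hash nearly satisfies (ii), but then a random decoy has no plausible preimage and Alice recognizes it.

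The two lengths differ by few bits, and Bob can send these bits one at a time. Before each of them, Alice announces for \emph{both} slots the probability, given all she knows, that the next bit of a true fingerprint is $1$. Bob sends the true bit in the true slot. In the other slot he tosses a coin with the announced bias. Both slots now look true to Alice, and the announcements are too short to be of much use to Bob.

\section{Main results}\label{s:main}

The lower bound concerns one sample of an arbitrary distribution. Its first hypothesis says that the parties know approximately how long a fingerprint must be. The second says that a typical copy carries new information about $X$.

\begin{theorem}[Lower bound]\label{t:lower}
Let $Y$ take values in $\zo^n$. Let $m\ge2$, let $0<\eps<1/2$, let $a,\Delta\ge0$ be integers, and let $t$ be real. Suppose that each of the following events has probability at least $1-\eps$:
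\begin{gather}
a\le\log\frac1{W(Y\mid X)}\le a+\Delta,\label{e:flat}\\
i(X:Y_J\mid Y_1)\ge|J|\,t\quad\text{for all nonempty }J\subseteq\{2,\dots,m\}.\label{e:dens}
\end{gather}
Put $d=\Delta+3\lceil\log(1/\eps)\rceil$. Then one sample of $(X,Y)$ suffices for a $5m\eps$-secure $1$-out-of-$m$ transfer of length
\[
k=t-O\big(m\,d\log(d/\eps)\big),
\]
whenever this length is positive. The constant in $O(\cdot)$ is absolute.
\end{theorem}

\begin{theorem}[Upper bound; for $m=2$ due to~\cite{RP14}]\label{t:upper}
Fix any channel from $X$ to an auxiliary variable $Q$, and let $Q$ be independent of $Y$ given $X$. Every $\eps$-secure $1$-out-of-$m$ transfer of length $k$ from $N$ samples satisfies
\[
(1-5\eps)\,k\le N\Big(I(X:Y\mid Q)+\frac{I(X:Q\mid Y)}{m-1}\Big)+5 .
\]
The same holds for $N$ uses of a channel, with the right-hand side maximized over the distribution of $X$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
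We use the parameters
\begin{gather*}
\lambda=\lceil\log(1/\eps)\rceil,\qquad s=\max\{0,a-2\lambda\},\qquad r=a+\Delta+\lambda,\qquad \rho=\lambda+\lceil\log d\rceil,\\
\ell=m\,d\,(\rho+2),\qquad k=\lfloor t-\ell-m-2\lambda\rfloor .
\end{gather*}
Note that $r-s\le d$. Let $b$ be Bob's index. During the protocol he sends $m$ strings $S_1,\dots,S_m$ of $r$ bits each.

\smallskip
\emph{Step 1.} Alice sends a tuple $L=(L_1,\dots,L_m)$ of independent uniformly random $r\times n$ matrices. Bob sends the first $s$ bits of every $S_j$. For $j=b$ they are the first $s$ bits of $L_bY$. For $j\ne b$ they are uniformly random.

\smallskip
\emph{Step 2.} The following is done for $e=s+1,\dots,r$ and for every $j\in[m]$. Alice considers a string $\tilde Y$ with distribution $W(\cdot\mid X)$. She computes the probability that bit $e$ of $L_j\tilde Y$ is $1$, given that the first $e-1$ bits of $L_j\tilde Y$ agree with those of $S_j$. (If the condition has probability zero, she takes $1/2$.) She rounds this number down to a multiple of $2^{-\rho}$ and sends it, using $\rho+1$ bits.

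Bob replies with bit $e$ of $S_j$. For $j=b$ this is bit $e$ of $L_bY$. For $j\ne b$ it is a fresh random bit that equals $1$ with the announced probability.

\smallskip
\emph{Step 3.} For every $j$, Alice lets $\hat Y_j$ be the first string $y$ such that $W(y\mid X)\ge2^{-a-\Delta}$ and $L_jy=S_j$, or $0^n$ if there is none. She chooses independent uniformly random $k\times n$ matrices $G_1,\dots,G_m$ and puts $K_j=G_j\hat Y_j$. She sends all the matrices $G_j$ and all the ciphertexts $M_j+K_j$. Bob adds $G_bY$ to ciphertext number $b$ and outputs the result.

\smallskip
We compare the protocol with an \emph{ideal experiment}. In it we sample $X$, the copies $Y_1,\dots,Y_m$, and independent matrices $L_1,\dots,L_m$, and we put $S_j=L_jY_j$ for every $j$. Write $S=(S_1,\dots,S_m)$.

\begin{claim}\label{c:sim}
Given $B=b$, the tuple $(X,Y,L,S)$ in the protocol is at distance at most $\frac52(m-1)\eps$ from the tuple $(X,Y_b,L,S)$ in the ideal experiment.
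\end{claim}

\begin{proof}
Condition on $X$. In the protocol, the triple $(Y,L_b,S_b)$ and the pairs $(L_j,S_j)$ for $j\ne b$ are mutually independent, because the announcements for slot $j$ depend only on $X$, $L_j$ and $S_j$. The same independence holds in the ideal experiment, and there $(Y_b,L_b,S_b)$ has the same distribution as the real triple. So it suffices to show, for each $j\ne b$, that the two distributions of $(X,L_j,S_j)$ are at distance at most $\frac52\eps$.

Consider first the initial $s$ bits of $S_j$. If $s=0$ there is nothing to compare. Otherwise apply Lemma~\ref{l:hash} with $c=1$, $V_1=Y_j$, $Z=X$, the first $s$ rows of $L_j$, and the event $W(Y_j\mid X)\le2^{-a}$. Here $g_{\{1\}}\le2^{-a}$. Thus, jointly with $(X,L_j)$, the ideal initial bits are at distance at most $\eps+\frac12 2^{(s-a)/2}\le\frac32\eps$ from independent uniform bits, which is what Bob sends.

Now couple the two experiments bit by bit. As long as they agree, the ideal probability of the next bit is exactly the number that Alice computes, and the real probability is its rounded value. The remaining bits therefore add at most $d\,2^{-\rho}\le\eps$ to the probability of disagreement.
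\end{proof}

\emph{Correctness.} At most $2^{a+\Delta}$ strings $y$ satisfy $W(y\mid X)\ge2^{-a-\Delta}$. By~\eqref{e:flat}, $Y_j$ is one of them with probability at least $1-\eps$. Any other one has the same hash as $Y_j$ with probability $2^{-r}$. Hence, in the ideal experiment,
\begin{equation}\label{e:dec}
\Pr[\hat Y_j\ne Y_j]\le\eps+2^{-\lambda}\le2\eps .
\end{equation}
Slot $b$ of the protocol has exactly the ideal distribution. So $\hat Y_b=Y$, and Bob outputs $M_b$, with probability at least $1-2\eps$.

\smallskip
\emph{Bob's privacy.} Alice's view is a function of $(X,L,S)$ and of the independent variables $M,G_1,\dots,G_m$. This function does not depend on $b$, and neither does the ideal distribution of $(X,L,S)$. By Claim~\ref{c:sim}, her views for two values of $B$ are at distance at most $5(m-1)\eps$.

\smallskip
\emph{Alice's privacy.} Fix $B=b$. Let $E$ be the event that
\[
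i(X:\hat Y_J\mid Y)\ge|J|\,t\quad\text{for all nonempty }J\subseteq[m]\setminus\{b\}.
\]
In the ideal experiment, with $Y_b$ in place of $Y$, this event fails with probability at most $\eps+2(m-1)\eps$, by~\eqref{e:dens}, \eqref{e:dec} and the exchangeability of the copies. By Claim~\ref{c:sim}, in the protocol it fails with probability at most $\frac92m\eps$.

Let $Z_0$ consist of $Y$ and the messages of Step~1, and let $Z_1$ consist of the messages of Step~2. Two facts matter. First, $Z_1$ takes at most $2^\ell$ values. Second, $Z_0$ is independent of $X$ given $Y$, since Step~1 makes no use of $X$.

For a nonempty $J\subseteq[m]\setminus\{b\}$ and values $y,v$, let $A(y,v)=\{x: i(x:v\mid y)\ge|J|\,t\}$. By the definition of the density,
\[
\Pr[X\in A(y,v)\mid Y=y]\le2^{-|J|t}.
\]
The event $E$ together with $Y=y$ and $\hat Y_J=v$ forces $X\in A(y,v)$. So for all $z_0,z_1,v$, where $y$ is the value of $Y$ recorded in $z_0$,
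\[
\Pr[E,\ \hat Y_J=v,\ Z_0=z_0,\ Z_1=z_1]\le\Pr[Z_0=z_0,\ X\in A(y,v)]\le\Pr[Z_0=z_0]\,2^{-|J|t}.
\]
Apply Lemma~\ref{l:hash} to the strings $(\hat Y_j)_{j\ne b}$, with $Z=(Z_0,Z_1)$. We have just shown that $g_J\le2^{\ell-|J|t}$. Therefore
\[
\sum_{J\ne\emptyset}2^{k|J|}g_J\le2^m\,2^{\ell+k-t}\le\eps^2 .
\]
Thus the keys $(K_j)_{j\ne b}$ are within distance $\frac92m\eps+\frac12\eps\le5m\eps$ of being uniform and independent of $Z$ and all the matrices $G_j$. (The matrix $G_b$ is independent of the other variables here.)

It remains to add the rest of Bob's view. Given $Z$, his coin tosses are distributed according to a law that depends only on $b$ and $Z$, and they are independent of $X$, $M$ and the $G_j$. The tuple of ciphertexts is uniform and independent of the keys, of $Z$, of the matrices and of his coins. Finally, $M_j$ is the sum of $K_j$ and ciphertext number $j$. So the distance in Definition~\ref{d:ot}(c) equals the distance just estimated for the keys.
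\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
We treat the source model as a channel protocol in which Alice reads the inputs $X_i$ from her private data and transmits them at the start. With each channel use we associate a variable $Q_i$, drawn from $X_i$ with fresh randomness and shown to nobody.

Let $U$ consist of $M$ and Alice's private randomness, including her samples in the source model. At any moment, let $V$ consist of $B$, Bob's private randomness and the outputs $Y_i$ so far. Let $R$ be the tuple of the $Q_i$ so far, and let $T$ be the transcript so far. We follow the quantity
\[
\Phi=I(U:V\mid R,T)+\frac{I(U:R\mid V,T)}{m-1},
\]
which is initially zero.

\smallskip
\emph{Messages do not increase $\Phi$.} A message of Alice is a function of $(U,T)$. By the chain rule, adding it to the condition increases neither term. A message of Bob is a function of $(V,T)$. For the same reason it does not increase the first term, and it leaves the second unchanged.

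\smallskip
\emph{A channel use increases $\Phi$ by a bounded amount.} The input $X_i$ is a function of $(U,T)$. The new value of the first term is
\[
I(U:V\mid R,Q_i,T)+I(U:Y_i\mid V,R,Q_i,T).
\]
The first summand is at most $I(U,Q_i:V\mid R,T)=I(U:V\mid R,T)$. The second is at most
\[
H(Y_i\mid Q_i)-H(Y_i\mid X_i)=I(X_i:Y_i\mid Q_i).
\]
Exchanging the roles of $(V,Y_i)$ and $(R,Q_i)$ shows that $I(U:R\mid V,T)$ grows by at most $I(X_i:Q_i\mid Y_i)$. Hence the final value of $\Phi$ is at most $N$ times the expression in parentheses in the theorem, maximized over the input distribution in the channel model.

\smallskip
\emph{At the end, $\Phi$ is large.} Put $D=(R,T)$ and
\[
f=\eps k+1,\qquad u=H(M_B\mid D,B),\qquad w=H(M\mid D,B).
\]
The tuple $R$ is obtained from Alice's view by a random map that does not depend on $B$. By Definition~\ref{d:ot}(b), the distribution of $(M,D)$ given $B=b$ is thus within $\eps$ of its unconditional distribution. Lemma~\ref{l:cont} gives
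\begin{equation}\label{e:uw}
mu\ \ge\ \sum_b H(M_b\mid D)-mf\ \ge\ H(M\mid D)-mf\ \ge\ w-mf .
\end{equation}
By Fano's inequality, $H(M_B\mid V,T)\le f$. Since $B$ is part of $V$,
\begin{equation}\label{e:first}
I(U:V\mid D)\ge I(M_B:V\mid D,B)\ge u-f .
\end{equation}
Next, Definition~\ref{d:ot}(c) and Lemma~\ref{l:cont} give $H(M\mid V,T)\ge(m-1)(k-f)$. On the other hand, by~\eqref{e:uw},
\[
H(M\mid V,D)\le f+H(M\mid M_B,B,D)=f+w-u\le(m-1)u+(m+1)f .
\]
Subtracting, we get
\begin{equation}\label{e:second}
I(U:R\mid V,T)\ge I(M:R\mid V,T)\ge(m-1)(k-u)-2mf .
\end{equation}
Since $2m/(m-1)\le4$, inequalities~\eqref{e:first} and~\eqref{e:second} give $\Phi\ge k-5f=(1-5\eps)k-5$.
\end{proof}

\section{Memoryless sources and channels}\label{s:iid}

The formal version of Theorem~\ref{t:main} is the case $m=2$ of the next statement.

\begin{theorem}\label{t:cap}
For every finite source and every $m\ge2$,
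\[
\iota_m\le\OT_m\le2\iota_m .
\]
For every finite channel the same inequalities hold with $\iota_m$ replaced by its maximum over input distributions.
\end{theorem}

\begin{proof}
For the upper bound, take $Q=(Y_2,\dots,Y_m)$ in Theorem~\ref{t:upper}. The expression in parentheses becomes $\delta_m+\iota_m$, which is at most $2\iota_m$ by~\eqref{e:mono}.

For the lower bound, regard $N$ samples as one sample, with Bob's part encoded as a binary string. Each quantity in~\eqref{e:flat} and~\eqref{e:dens} is then a sum of $N$ independent, identically distributed, bounded variables. The means of these sums are $NH(Y\mid X)$ and $NI(X:Y_J\mid Y_1)$, and the latter is at least $N|J|\iota_m$ by~\eqref{e:mono}. By Hoeffding's inequality, each sum is within $N^{2/3}$ of its mean except with probability $2^{-\Omega(N^{1/3})}$. So for large $N$, Theorem~\ref{t:lower} applies with
\[
\eps=2^{-N^{1/4}},\qquad a=\max\{0,\lfloor NH(Y\mid X)-N^{2/3}\rfloor\},\qquad\Delta=\lceil2N^{2/3}\rceil+1,\qquad t=N\iota_m-N^{2/3}.
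\]
It gives $k=N\iota_m-O(N^{11/12})$. In the channel model, Alice first creates a source by transmitting independent inputs with a maximizing distribution.
\end{proof}

\begin{corollary}\label{c:tau}
For a source, let $\tau=\inf_Q\big[I(X:Y\mid Q)+I(X:Q\mid Y)\big]$, where $Q$ ranges over variables independent of $Y$ given $X$. Then $\tau/2\le\OT\le\tau$.
\end{corollary}

\begin{proof}
Theorem~\ref{t:upper} gives $\OT\le\tau$. The choice $Q=Y'$ gives $\tau\le2\iota\le2\,\OT$.
\end{proof}

\begin{corollary}\label{c:bsc}
For the binary symmetric channel with crossover probability $p$, and for the corresponding source with uniform $X$,
\[
h\big(2p(1-p)\big)-h(p)\ \le\ \OT\ \le\ \min\{h(p),\,1-h(p)\}.
\]
The ratio of the two bounds tends to $1$ as $p\to0$ and as $p\to1/2$.
\end{corollary}

\begin{proof}
For uniform $X$ the bits $Y$ and $Y'$ are uniform and differ with probability $2p(1-p)$. So $\iota=H(Y\mid Y')-H(Y\mid X)$ is the stated lower bound. The upper bounds, which are those of~\cite{AC07}, follow from Theorem~\ref{t:upper} with $Q=X$ and with constant $Q$.

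As $p\to0$ we have $h(2p(1-p))=(2+o(1))h(p)$. For the other limit put $\theta=1-2p$. Then $1-h(p)=\Theta(\theta^2)$, and it exceeds the lower bound by $1-h\big((1-\theta^2)/2\big)=O(\theta^4)$.
\end{proof}

For large $m$ the bounds meet for every source. Let $X^*$ denote the distribution $W(\cdot\mid X)$, regarded as a random variable. It is obtained from $X$ by merging values that have the same effect on $Y$.

\begin{corollary}\label{c:largem}
For every finite source,
\[
H(X^*\mid Y)-H(X^*\mid Y_1,\dots,Y_m)\ \le\ (m-1)\,\OT_m\ \le\ H(X^*\mid Y).
\]
The subtracted term is $2^{-\Omega(m)}$, with a constant depending on the source.
\end{corollary}

\begin{proof}
The copies depend on $X$ only through $X^*$, so the left-hand side equals $(m-1)\iota_m$. The right-hand side is Theorem~\ref{t:upper} with $Q=X^*$. There are finitely many values of $X^*$, and they are distinct distributions. Hence the empirical distribution of $Y_1,\dots,Y_m$ identifies $X^*$ with exponentially small error, and Fano's inequality bounds the subtracted term.
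\end{proof}

\section{Oblivious transfer from a single sample}\label{s:oneshot}

In this section $m=2$.

\subsection{Edges of an expander}

Take a biregular bipartite graph with left degree $d_L$ and right degree $d_R$. Alice receives the left end $X$ of a uniformly random edge, and Bob receives its right end $Y$. Let $\sigma$ be the second largest singular value of the biadjacency matrix $A$.

\begin{corollary}\label{c:exp}
For $0<\eps<1/2$, one edge suffices for a $10\eps$-secure transfer of length
\[
\min\Big\{I(X:Y),\ \log\frac{d_Ld_R}{\sigma^2}\Big\}-O\big(\log^2(1/\eps)\big).
\]
\end{corollary}

\begin{proof}
Condition~\eqref{e:flat} always holds with $a=\lfloor\log d_L\rfloor$ and $\Delta=1$. Let $n_L$ be the number of left vertices, so that $I(X:Y)=\log(n_L/d_R)$. Let $c(y,y')=(A^{\top}A)_{yy'}$ be the number of common neighbors of $y$ and $y'$. Then
\[
\Pr[Y=y,\ Y'=y']=\frac{c(y,y')}{n_Ld_L^2},\qquad i(X:Y'\mid Y)=\log\frac{d_R}{c(Y,Y')} .
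\]
The matrix $A^\top A$ has trace $n_Ld_L$. Its largest eigenvalue is $d_Ld_R$, and the others lie in $[0,\sigma^2]$. Hence
\[
\Ex\,c(Y,Y')=\frac{\operatorname{Tr}\big((A^\top A)^2\big)}{n_Ld_L^2}
\le\frac{(d_Ld_R)^2+\sigma^2n_Ld_L}{n_Ld_L^2}
=d_R\Big(2^{-I(X:Y)}+\frac{\sigma^2}{d_Ld_R}\Big).
\]
By Markov's inequality, \eqref{e:dens} holds with $t$ equal to the minimum in the statement minus $\log(2/\eps)$.
\end{proof}

If $\sigma=O(\sqrt{d_L})$, the second term of the minimum is at least $\log d_R-O(1)=H(X\mid Y)-O(1)$. For vertices named by $n$-bit strings and $\eps=1/n$, the length is then $\min\{I(X:Y),H(X\mid Y)\}-O(\log^2n)$. By Theorem~\ref{t:upper} this is optimal up to the error term. So the example in the Introduction depends only on the expansion of the incidence graph.

\subsection{Kolmogorov complexity}

For strings, $I(x:y\mid q)$ denotes algorithmic mutual information, and the \emph{complexity profile} of $(x,y)$ is the triple $(C(x),C(y),C(x,y))$; see~\cite{SUV17}. For $n$-bit strings define
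\[
\tau(x,y)=\min_{|q|\le2n}\big[I(x:y\mid q)+I(x:q\mid y)+I(y:q\mid x)\big].
\]
This is the algorithmic counterpart of the total tension of~\cite{PP14}. It is $O(\log n)$ when the mutual information of $x$ and $y$ can be extracted as a string that is simple given each of them.

Bob's privacy concerns a single bit, so it cannot be expressed by complexities with logarithmic precision. We therefore keep Definition~\ref{d:ot} and draw the pair from a distribution $P_n$ on pairs of $n$-bit strings. We assume that $P_n$ has rational probabilities, whose table is computable from $n$.

\begin{theorem}\label{t:kolm}
\begin{enumerate}
\item[(1)] Suppose that, with probability at least $1-\eps$, a pair drawn from $P_n$ has $\tau(x,y)\ge D$ and has complexity profile within $O(\log n)$ of a fixed triple. Then one such pair suffices for an $O(\eps)$-secure transfer of length $D/2-O(\log^2(n/\eps))$.
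\item[(2)] Suppose that a fixed randomized algorithm, halting for all outcomes of its coins, produces from $x$ a string $q$ of length at most $2n$ with $\Ex\,[I(x:y\mid q)+I(x:q\mid y)]\le D$. Then every $\eps$-secure transfer from one pair has length $k$ satisfying $(1-5\eps)k\le D+O(\log n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use two standard facts about a distribution on tuples of $O(n)$-bit strings that is computable from $n$. With probability at least $1-\eps$, the complexity of each subtuple is within $O(\log(n/\eps))$ of minus the logarithm of its probability. Also, its expected complexity is within $O(\log n)$ of its entropy. Part (2) follows from the second fact and Theorem~\ref{t:upper}.

For part (1), draw $(x,y)$ and a copy $y'$. The pair $(x,y')$ also has distribution $P_n$. With probability $1-O(\eps)$, all of the following hold up to $O(\log(n/\eps))$:
\[
\log\frac1{W(y\mid x)}=C(y\mid x),\qquad i(x:y'\mid y)=I(x:y'\mid y),\qquad I(y:y'\mid x)=0,\qquad I(x:y)=I(x:y').
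\]
The first relation and the hypothesis on the profile give~\eqref{e:flat} with $\Delta=O(\log(n/\eps))$. By the chain rule, the last relation gives $I(x:y\mid y')=I(x:y'\mid y)$ with the same precision. Taking $q=y'$ in the definition of $\tau(x,y)$, we obtain
\[
D\le2\,i(x:y'\mid y)+O(\log(n/\eps)).
\]
This is~\eqref{e:dens} with $t=D/2-O(\log(n/\eps))$. Now apply Theorem~\ref{t:lower} with $O(\eps)$ in place of $\eps$.
\end{proof}

\section{Proofs of the technical lemmas}\label{s:tech}

\begin{proof}[Proof of Lemma~\ref{l:hash}]
Write $V=(V_1,\dots,V_c)$. For each $z$ let $\mu_z(v)=\Pr[E,\ V=v,\ Z=z]$, and let $w_z$ be the total mass of $\mu_z$. Put $g_J(z)=\max_v\Pr[E,\ V_J=v,\ Z=z]$. Let $\nu_z$ be the image of $\mu_z$ under the map $v\mapsto(G_1v_1,\dots,G_cv_c)$, and let $\pi$ be the uniform distribution on $kc$-bit strings.

Two tuples that agree exactly in the coordinates $J$ have the same image with probability $2^{-k(c-|J|)}$. For $J\ne\emptyset$, the pairs of tuples that agree on $J$ have $\mu_z\times\mu_z$-mass at most $w_zg_J(z)$. Hence
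\[
\Ex_G\|\nu_z-w_z\pi\|_2^2=\Ex_G\|\nu_z\|_2^2-w_z^22^{-kc}\le2^{-kc}\,w_z\sum_{J\ne\emptyset}2^{k|J|}g_J(z).
\]
We apply the Cauchy--Schwarz inequality first for each $z$ and then to the sum over $z$. Since $\sum_zw_z\le1$, this gives
\[
\sum_z\Ex_G\|\nu_z-w_z\pi\|_1\le\sum_z\Big(w_z\sum_{J\ne\emptyset}2^{k|J|}g_J(z)\Big)^{1/2}\le\Big(\sum_{J\ne\emptyset}2^{k|J|}g_J\Big)^{1/2}.
\]
Half of this sum bounds the contribution of $E$ to the distance. The complement of $E$ contributes at most its probability.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cont}]
Couple the two pairs so that they differ with probability $\eps$, and let $F$ be the indicator of this event. Then
\begin{align*}
H(A\mid D)&\le H(F)+H(A\mid D,F)\le h(\eps)+\eps k+(1-\eps)H(A\mid D,F=0),\\
H(A'\mid D')&\ge H(A'\mid D',F)\ge(1-\eps)H(A'\mid D',F=0).
\end{align*}
The two entropies conditioned on $F=0$ are equal. Exchanging the pairs gives the other inequality.
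\end{proof}

\section{Final comments}\label{s:final}

\subsection{The factor of two}

Both constants in Theorem~\ref{t:main} are best possible. By Corollary~\ref{c:bsc}, the ratio $\OT/\iota$ comes arbitrarily close to $1$. For the binary erasure source with uniform input and erasure probability $1/2$, we have $\iota=1/4$, while $\OT=1/2$~\cite{AC07}. In the optimal protocol for that source, the true slot and the decoy cover disjoint positions. Independent copies overlap in half of their unerased positions, and this overlap is what our protocol loses. A smaller universal gap would therefore need a different formula.

\subsection{Open problems}

\begin{openq}
What is the exact capacity? The question remains open for the binary symmetric channel with any fixed $0<p<1/2$. In particular, is the upper bound $\tau$ always attained?
\end{openq}

\begin{openq}
Our protocol is not secure against a party who deviates from it. For instance, Alice can test a slot by announcing a false probability. For the channels that allow maliciously secure transfer, under what conditions is a universal constant fraction of $\iota$ achievable?
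\end{openq}

\begin{openq}
We transfer long strings under a single choice. General secure computation uses many transfers with independent choices. Is their optimal number per sample also determined, within a constant factor, by a simple formula?
\end{openq}

\end{document}
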